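\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amssymb,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\step}[1]{\medskip\noindent\textbf{\textit{#1}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Bohr chaoticity of affine actions]{Bohr chaoticity of affine actions on compact groups and Riesz products of random signs}
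\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an algebraic $\Z^d$-action is Bohr chaotic if and only if it has positive entropy. In particular, the atorality hypothesis in a theorem of Fan, Schmidt and Verbitskiy can be dropped, as they conjectured. The equivalence holds for all affine actions on compact metrizable groups of a countably infinite amenable group $\Gamma$ precisely when $\Gamma$ has no non-trivial finite normal subgroup. One continuous function detects all non-trivial weights, each of them on a set of full Bowen entropy. We also show that the Gap Theorem fails for every irreducible toral polynomial.
\end{abstract}

\maketitle

\section{Introduction}

A dynamical system is Bohr chaotic if every bounded sequence which is not negligible on average correlates with some observable along some orbit. The notion was defined in \cite{FFRS} for single maps and in \cite{FSV} for $\Z^d$-actions. We need it for amenable groups.

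Throughout, $\Gamma$ is a countably infinite amenable group with identity $e$, and $(F_n)$ is a F{\o}lner sequence, so that $|sF_n\triangle F_n|=o(|F_n|)$ for all $s\in\Gamma$. We assume that $|F_n|/\log n\to\infty$. The basic example is $\Gamma=\Z^d$ with $F_n=[0,n-1]^d$. A \emph{non-trivial weight} is an element $w\in\ell^\infty(\Gamma,\mathbb C)$ with $\limsup_n|F_n|^{-1}\sum_{s\in F_n}|w_s|>0$. If $\alpha$ is a continuous action of $\Gamma$ on a compact metrizable space $X$ and $g\in C(X)$, we put
\[
Y(w,g)=\biggl\{x\in X \Bigm| \limsup_{n\to\infty}\frac1{|F_n|}\Bigl|\sum_{s\in F_n}w_sg(\alpha^sx)\Bigr|>0\biggr\}.
\]

\begin{defn}
The system $(X,\alpha)$ is \emph{Bohr chaotic} if for each non-trivial weight $w$ there is a $g\in C(X)$ with $Y(w,g)\neq\varnothing$.
\end{defn}

Positive entropy is necessary for Bohr chaoticity. It is not sufficient in general, because uniquely ergodic maps are never Bohr chaotic \cite{FFRS}. The following systems are known to be Bohr chaotic:
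\begin{itemize}
\item maps with a horseshoe, and affine toral maps of positive entropy \cite{FFRS};
\item homeomorphisms with the specification property \cite{Tal};
\item maps with a semi-horseshoe, and positive entropy automorphisms of compact metrizable abelian groups (Hou, Lin and Tian \cite{HLT}, who also show that the correlated points have full entropy under shadowing or specification-type hypotheses);
\item principal algebraic $\Z^d$-actions of positive entropy, if $d=1$ or if the defining polynomial is atoral (Fan, Schmidt and Verbitskiy \cite{FSV}).
\end{itemize}
For algebraic $\Z^d$-actions with $d\ge2$ we know of no result beyond \cite{FSV}. The proof given there builds Riesz products on a dissociate set of characters. Dissociateness is derived from a Gap Theorem, which in turn depends on summable homoclinic points. Section 8 of \cite{FSV} conjectures that atorality is superfluous, and singles out the polynomial $3-z_1-z_1^{-1}-z_2-z_2^{-1}$ as an open case.

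We prove this conjecture, and more: for affine actions on compact groups, abelian or not, Bohr chaoticity is equivalent to positive entropy. We also determine the amenable groups for which this is true. The Gap Theorem, on the other hand, turns out to be false for all irreducible toral polynomials, so a different method is needed. Our Riesz products live on $\{\pm1\}^\Gamma$ and are carried to $X$ by a coupling which positive entropy provides.

Several ideas are borrowed. Glasner and Weiss \cite{GW} showed that positive entropy of a homeomorphism produces a function whose translates, along a set of times of positive density, span $\ell^1$. On compact groups we obtain this along \emph{all} times, which is a Sidon inequality. For abelian groups, the relation between Sidon sets and metric entropy is due to Pisier \cite{Pi1}. The convolution in Section \ref{s:riesz} is a variant of Drury's device \cite{Dr}, as used in Rider's theorem that randomly Sidon sets are Sidon \cite{Ri}; see \cite{BL,Pi2} for versions involving martingale differences and non-abelian groups. The random ordering of $\Gamma$ in Section \ref{s:signs} goes back to Kieffer \cite{Ki}. We use the ideas of these papers but none of their theorems.

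\smallskip
The main results are stated in Section \ref{s:main}, and Section \ref{s:zero} describes two obstructions to Bohr chaoticity. In Section \ref{s:rep} we select the representation whose character will be our observable. Section \ref{s:signs} couples it with independent signs. In Section \ref{s:riesz} we form the Riesz products and prove the main theorem. Section \ref{s:gap} deals with the Gap Theorem.

\section{Affine actions on compact groups}\label{s:main}

Let $X$ be a compact metrizable group with normalized Haar measure $\lambda$ and a bi-invariant metric $\varrho$. An action $\alpha$ of $\Gamma$ on $X$ is \emph{affine} if $\alpha^sx=\alpha^s(1_X)\,\beta^s(x)$, where each $\beta^s$ is a continuous automorphism. Then $\beta$ is also an action, $\alpha$ preserves $\lambda$, and
\begin{equation}\label{eq:affine}
\alpha^s(xv)=\alpha^s(x)\,\beta^s(v)\qquad(x,v\in X).
\end{equation}
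The \emph{algebraic} actions are those with $X$ abelian and $\alpha=\beta$. For nonzero $f$ in $R_d=\Z[z_1^{\pm1},\dots,z_d^{\pm1}]$, the \emph{principal} action $(X_f,\alpha_f)$ is the algebraic $\Z^d$-action dual to $R_d/(f)$. Its entropy is the logarithmic Mahler measure $\mathsf m(f)$ \cite{LSW}.

\subsection{Entropy}
We refer to \cite[Chapter 9]{KL} for the basic entropy theory of amenable groups. For finite $F\subset\Gamma$, the pseudometric $\varrho_F(x,x')=\max_{s\in F}\varrho(\alpha^sx,\alpha^sx')$ is translation invariant, and is unchanged if $\alpha$ is replaced by $\beta$. Let $\sep(F,\eps)$ be the largest size of a set whose mutual $\varrho_F$-distances exceed $\eps$. Then
\[
\htop(\alpha)=\htop(\beta)=\lim_{\eps\to0}\liminf_{n\to\infty}\frac{\log\sep(F_n,\eps)}{|F_n|},
\]
and the same holds with $\limsup$ in place of $\liminf$.

Let $B_n(x,\eps)$ be the closed $\varrho_{F_n}$-ball. For $Y\subset X$, let $h^B(Y,\eps)$ be the infimum of the numbers $u\ge0$ such that, for every $N$, there are countable covers of $Y$ by balls $B_{n_i}(x_i,\eps)$, $n_i\ge N$, with $\sum_ie^{-u|F_{n_i}|}$ arbitrarily small. The \emph{Bowen entropy} of $Y$ is $h^B(Y)=\lim_{\eps\to0}h^B(Y,\eps)$ (see \cite{Bo,ZC}). Covers centred at maximal separated sets show that $h^B(Y)\le\htop(\alpha)$.

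\subsection{Main results}

\begin{thm}\label{thm:main}
Suppose that $\Gamma$ has no non-trivial finite normal subgroup. For an affine action $\alpha$ of $\Gamma$ on a compact metrizable group $X$, the following are equivalent:
\begin{enumerate}
\item $\htop(\alpha)>0$;
\item $(X,\alpha)$ is Bohr chaotic;
\item there are $g\in C(X)$ and $c>0$ such that, for all finitely supported $w\colon\Gamma\to\mathbb C$,
\[
\Bigl\|\sum_{s}w_s\,g\circ\alpha^s\Bigr\|_\infty\ge c\sum_s|w_s|;
\]
\item there is a $g\in C(X)$ such that, for every non-trivial weight $w$, the set $Y(w,g)$ is nonempty and $h^B(Y(w,g))=\htop(\alpha)$.
\end{enumerate}
In \textup{(3)} and \textup{(4)} one can take for $g$ the real part of the character of an irreducible representation of $X$.
\end{thm}

The entropy may be infinite. The hypothesis on $\Gamma$ is necessary, by Example \ref{ex:normal}, and it holds for every torsion-free group. Hence:

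\begin{cor}\label{cor:Zd}
For every $d\ge1$, an algebraic $\Z^d$-action is Bohr chaotic if and only if its entropy is positive. In particular, for nonzero $f\in R_d$, toral or not, $(X_f,\alpha_f)$ is Bohr chaotic if and only if $\mathsf m(f)>0$.
\end{cor}

\begin{rem}
Corollary 3.2 of \cite{FSV} asserts that Bohr chaotic algebraic actions have completely positive entropy. This is not correct as stated, because Bohr chaoticity passes to extensions but not to factors. The product of a Bohr chaotic algebraic action with the trivial action on $\Z/2\Z$ is a counterexample.
\end{rem}

Recall that a nonzero $f\in R_d$ is \emph{toral} if its zero set in the unit torus has dimension $d-1$. The Gap Theorem \cite[Theorem 7.3]{FSV} says that a primitive irreducible atoral $f$ has the following property:
\begin{itemize}
\item[(G)] For every $H\ge1$ there is an $m$ such that, if $v,v'\in R_d$ have coefficients bounded by $H$ and supports at distance at least $m$, and if $f$ divides $v+v'$, then $f$ divides $v$.
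\end{itemize}
Whether (G) holds for toral polynomials is asked in \cite[Question 5.1]{LS} and, for the example above, at the end of \cite{FSV}.

\begin{thm}\label{thm:gap}
Let $f\in R_d$ be irreducible and toral. For every $m\ge 1$ there is a multiple $v\in R_d$ of $f$ with $\|v\|_\infty\le\frac12\|f\|_1$, $v_{\mathbf 0}=1$, and $v_{\mathbf n}=0$ for $0<\|\mathbf n\|_\infty\le m$. Consequently, a primitive irreducible polynomial satisfies \textup{(G)} if and only if it is atoral.
\end{thm}

\section{Actions which are not Bohr chaotic}\label{s:zero}

For $\Z^d$ the next statement is contained in \cite[Proposition 3.1]{FSV}. A direct argument works for every $\Gamma$.

\begin{prop}\label{p:zero}
If $\htop(\alpha)=0$, then $(X,\alpha)$ is not Bohr chaotic.
\end{prop}

\begin{proof}
Let $w_s$, $s\in\Gamma$, be independent fair signs. Fix a real $g\in C(X)$ with $\|g\|_\infty\le1$ and $\eta>0$. Choose $\eps$ so that $g$ differs by at most $\eta$ at points within distance $\eps$. A maximal $(\varrho_{F_n},\eps)$-separated set has $e^{o(|F_n|)}$ elements. For each of them, Hoeffding's inequality shows that $|\sum_{s\in F_n}w_sg(\alpha^sx)|>\eta|F_n|$ has probability at most $2e^{-\eta^2|F_n|/2}$. By the Borel--Cantelli lemma, almost surely
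\[
\sup_{x\in X}\Bigl|\sum_{s\in F_n}w_sg(\alpha^sx)\Bigr|\le2\eta|F_n|\quad\text{for all large }n.
\]
Since $C(X)$ is separable, almost every $w$ has $Y(w,g)=\varnothing$ for all $g\in C(X)$.
\end{proof}

\begin{exmp}[Finite normal subgroups]\label{ex:normal}
Let $N\ne\{e\}$ be a finite normal subgroup of $\Gamma$. The shift action on $X=(\Z/2\Z)^{\Gamma/N}$ is algebraic and has entropy $|N|^{-1}\log2$. Let $R$ be a transversal for $N$ and put $w=1_R-1/|N|$. This weight is non-trivial, since $|w_s|\ge1/|N|$. It sums to zero on each coset of $N$, while $s\mapsto g(\alpha^sx)$ is constant on cosets. As $|NF_n\smallsetminus F_n|=o(|F_n|)$, all the sets $Y(w,g)$ are empty.
\end{exmp}

\section{Representations of positive entropy}\label{s:rep}

Until the proof of Theorem \ref{thm:main} we assume that $\htop(\alpha)>0$. By the variational principle we can fix a $\beta$-invariant probability measure $\mu$ of positive entropy. Shannon entropies are taken with respect to $\mu$ unless other random variables are displayed.

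For a finite-valued Borel map $P$ on $X$ we write $P_s=P\circ\beta^s$, $P^F=(P_s)_{s\in F}$ and $h(P)=\lim_nH(P^{F_n})/|F_n|$. Let $E,W\subset\Gamma$ be finite, with $W\neq\varnothing$. The sets $Wr$, $r\in W^{-1}E$, cover each point of $E$ exactly $|W|$ times, and $H(P^{Wr})=H(P^W)$. Shearer's inequality therefore gives the first of the estimates
\begin{equation}\label{eq:shearer}
H(P^E)\le\frac{H(P^W)}{|W|}\,|W^{-1}E|,\qquad H(P^W)\ge h(P)\,|W|.
\end{equation}
The second follows by taking $E=F_n$ in the first.

The Borel sets $A$ with $h(1_A)=0$ form an invariant $\sigma$-algebra $\Pi$, the Pinsker algebra. A \emph{representation} will mean a continuous finite-dimensional unitary representation of $X$. We write $\pi^s=\pi\circ\beta^s$, so that $(\pi^s)^t=\pi^{st}$. A representation is \emph{deterministic} if it is $\Pi$-measurable. This property is preserved by complex conjugation and by $\pi\mapsto\pi^s$.

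By the Peter--Weyl theorem, some irreducible $\pi$ is not deterministic. For any such $\pi$ there are unit vectors $u,u'$ for which $\phi=\Re\langle\pi(\cdot)u,u'\rangle$ is not $\Pi$-measurable. Hence there is a $\kappa\in\R$ with
\begin{equation}\label{eq:xi}
\mu(\phi=\kappa)=0\quad\text{and}\quad h(\xi)>0,\qquad\text{where }\xi=1_{\{\phi>\kappa\}}.
\end{equation}

\begin{lem}\label{l:isolation}
Let $\pi$ be irreducible and not deterministic. There is a finite set $W=W^{-1}\ni e$ with the following property. Suppose that $\tau$ is deterministic, $2\le j\le6$, $\pi_1,\dots,\pi_j\in\{\pi,\bar\pi\}$, and
\[
\tau\otimes\pi_1^{s_1}\otimes\dots\otimes\pi_j^{s_j}
\]
contains the trivial representation. Then for every $i$ there is an $l\ne i$ with $s_l\in Ws_i$.
\end{lem}

\begin{proof}
Suppose that every $W$ fails. Given a violation at the index $i$, compose with $\beta^{s_i^{-1}}$ and conjugate if necessary. This shows that $\pi$ is contained in the tensor product of a deterministic representation and at most five factors $\pi^s$ or $\bar\pi^s$ with $s\notin W$. Enlarging $W$ successively, we obtain pairwise disjoint sets $E_1,E_2,\dots\subset\Gamma$, each with at most five elements, and deterministic representations $\tau_1,\tau_2,\dots$, such that $\pi$ is contained in the tensor product of $\tau_l$ and at most five factors $\pi^s$ or $\bar\pi^s$ with $s\in E_l$.

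Take $\phi,\kappa,\xi$ as in \eqref{eq:xi}, let $\eps>0$, and put $\eta=\mu(|\phi-\kappa|\le6\eps)$. Choose a finite-valued Borel map $Q$ on whose level sets $\pi$ varies by at most $\eps$ in operator norm. Choose finite-valued $\Pi$-measurable maps $Z_l$ which do the same for $\tau_l$. Then $\phi$ varies by at most $6\eps$ on each level set of $(Z_l,Q^{E_l})$. A level set on which $\xi$ is not constant thus lies in $\{|\phi-\kappa|\le6\eps\}$, and so
\begin{equation}\label{eq:predict}
H(\xi\mid Z_l,Q^{E_l})\le\eta .
\end{equation}

Fix $L\ge1$ and $0<p<1$. Put $Z=(Z_1,\dots,Z_L)$ and $E=E_1\cup\dots\cup E_L$. Let $R\subset\Gamma$ contain each element independently with probability $p$. For each $R$ and each finite $F$,
\[
H(\xi^F)\le H(Z^F)+H(Q^{R\cap EF})+\sum_{r\in F}H\bigl(\xi_r\mid Z\circ\beta^r,\,Q^{R\cap EF}\bigr).
\]
By \eqref{eq:predict}, the term with index $r$ is at most $\eta$ if $E_lr\subset R$ for some $l\le L$. The probability that there is no such $l$ is at most $(1-p^5)^L$. We average over $R$, take $F=F_n$, and use $h(Z)=0$ to get
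\[
h(\xi)\le pH(Q)+\eta+(1-p^5)^L.
\]
Letting $L\to\infty$, then $p\to0$, and then $\eps\to0$, we contradict \eqref{eq:xi}.
\end{proof}

For irreducible $\pi$, consider the subgroup
\[
K(\pi)=\{t\in\Gamma\mid\pi^t\cong\pi\text{ or }\pi^t\cong\bar\pi\}.
\]
If $\pi$ is not deterministic, the case $j=2$ of Lemma \ref{l:isolation} shows that $K(\pi)$ is finite. For torsion-free $\Gamma$ this already proves the next proposition.

\begin{prop}\label{p:rep}
If $\Gamma$ has no non-trivial finite normal subgroup, there is an irreducible representation $\pi$ which is not deterministic and has $K(\pi)=\{e\}$.
\end{prop}

\begin{proof}
Let $\sigma$ be irreducible and not deterministic, and let $W$ be the set attached to it by Lemma \ref{l:isolation}. Put $s_0=e$ and choose $s_1\notin W^2$. We claim that there is an $s_2$ such that
\begin{itemize}
\item[(a)] $s_2s_i^{-1}\notin W^2\cup Ws_1W\cup Ws_1^{-1}W$ for $i=0,1$;
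\item[(b)] $s_2ts_2^{-1}\notin W$ for every $t\in W\cup Ws_1$ of finite order with $t\ne e$.
\end{itemize}
By Dicman's lemma \cite[14.5.7]{Ro}, a finite conjugacy class of elements of finite order generates a finite normal subgroup. So each $t$ in (b) has a centralizer of infinite index. Thus (a) and (b) exclude only finitely many cosets of subgroups of infinite index. Such cosets cannot cover $\Gamma$, by Neumann's lemma \cite{Ne}, and the claim follows.

Let $\pi$ be an irreducible component of $\Sigma=\sigma^{s_0}\otimes\sigma^{s_1}\otimes\sigma^{s_2}$. The representation $\bar\pi\otimes\Sigma$ contains the trivial one, and $s_is_l^{-1}\notin W^2$ for $i\ne l$. By Lemma \ref{l:isolation}, $\pi$ is not deterministic. Hence $K(\pi)$ is finite.

Let $t\in K(\pi)$. Then $\Sigma^t\otimes\bar\Sigma$ or $\Sigma^t\otimes\Sigma$ contains the trivial representation. Lemma \ref{l:isolation}, applied to the six positions $s_i$ and $s_it$, gives a map $\iota$ from $\{0,1,2\}$ to itself with $s_it\in Ws_{\iota(i)}$. It is injective, because $s_is_l^{-1}\notin W^2$ for $i\neq l$. From $s_1=(s_1t)(s_0t)^{-1}$ we get $s_{\iota(1)}s_{\iota(0)}^{-1}\in Ws_1W$. By (a), neither $\iota(0)$ nor $\iota(1)$ equals $2$. Therefore $t\in W\cup Ws_1$ and $\iota(2)=2$, that is, $s_2ts_2^{-1}\in W$. As $t$ has finite order, (b) gives $t=e$.
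\end{proof}

\section{Coupling with independent signs}\label{s:signs}

We now couple a $\mu$-random point with independent signs. The signs will also be independent of most of the coarse itinerary of the point. This extra feature is needed only for the statement about Bowen entropy.

\begin{prop}\label{p:signs}
Let $\pi$ be irreducible and not deterministic, let $Q$ be a finite-valued Borel map on $X$, and let $0<\gamma<1$. On some probability space there are a random point $y\in X$, random signs $\omega\in\{\pm1\}^\Gamma$, a random element $\zeta$ of a standard Borel space, and a set $S\subset\Gamma$ determined by $\zeta$, such that:
\begin{itemize}
\item[(i)] $\omega$ is uniformly distributed and independent of $\zeta$;
\item[(ii)] the matrix $M=\E[\omega_r\pi(\beta^ry)]$ is nonzero and does not depend on $r\in\Gamma$;
\item[(iii)] $\zeta$ determines $Q(\beta^sy)$ for all $s\notin S$;
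\item[(iv)] almost surely, $|S\cap F_n|\le2\gamma|F_n|$ for all large $n$.
\end{itemize}
\end{prop}

\begin{proof}
Take $\phi,\kappa,\xi$ as in \eqref{eq:xi}. After refining $Q$ we may assume that $\xi$ is a function of $Q$. Put $\eta=\gamma h(\xi)/4$, and choose a finite $W\neq\varnothing$ with $H(Q^W)\le(h(Q)+\eta)|W|$.

\step{Step 1. Choice of the set $S$.}
Let $T$ be a member of the F{\o}lner sequence. Let $C\subset\Gamma$ contain each element independently with probability $\gamma/|T|$, and put $S=TC$. The law of $S$ is invariant under right translations, and $\Prob(e\in S)\ge1-e^{-\gamma}\ge\gamma/2$. If $s\in S$ and $s'\notin S$, then $C$ meets $T^{-1}s\smallsetminus T^{-1}s'$. So the probability $q$ that $W$ meets both $S$ and its complement satisfies
\[
q\le\sum_{s,s'\in W}\frac{|s^{-1}T\smallsetminus s'^{-1}T|}{|T|}.
\]
We fix $T$ so that $(h(Q)+\eta)q<\eta$.

We have $|S\cap F_n|\le|T|\,|C\cap T^{-1}F_n|$, and the right side has mean $(\gamma+o(1))|F_n|$. Hoeffding's inequality and the Borel--Cantelli lemma give (iv).

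\step{Step 2. Entropy survives on $S$.}
For fixed $S$ and finite $F$, write $F'=F\cap S$ and $F''=F\smallsetminus S$. The mutual information between $\xi^{F'}$ and $Q^{F''}$ is at most that between $Q^{F'}$ and $Q^{F''}$. With \eqref{eq:shearer} this gives
\begin{align*}
H(\xi^F\mid Q^{F''})&\ge H(\xi^{F'})+H(Q^F)-H(Q^{F'})-H(Q^{F''})\\
&\ge h(\xi)|F'|+h(Q)|F|-(h(Q)+\eta)\bigl(|W^{-1}F'|+|W^{-1}F''|\bigr).
\end{align*}
If $r\in W^{-1}F'\cap W^{-1}F''$, then $Wr$ meets both $S$ and its complement. Hence the last bracket has mean at most $(1+q)|W^{-1}F|$. Averaging over $S$, we obtain
\begin{equation}\label{eq:survive}
\liminf_{n\to\infty}\frac{\E\,H(\xi^{F_n}\mid Q^{F_n\smallsetminus S})}{|F_n|}\ge\eta-(h(Q)+\eta)q>0.
\end{equation}

\step{Step 3. Martingale differences in a random order.}
Let $y$ have law $\mu$ and let $\ell=(\ell_s)_{s\in\Gamma}$ be independent uniform labels in $[0,1]$, with $y,\ell,C$ independent. We regard $\xi_s$ and $Q_s$ as functions of $y$, and define
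\[
\zeta=\bigl(\ell,\,C,\,(Q_s)_{s\notin S}\bigr),\qquad
\mathcal P_r=\sigma\bigl(\zeta,\,(\xi_s1_{\{\ell_s<\ell_r\}})_{s\in\Gamma}\bigr),\qquad
D_r=\xi_r-\E[\xi_r\mid\mathcal P_r].
\]
Then (iii) holds and $|D_r|\le1$. Moreover, $D_r$ is the composition of $D_e$ with the measure-preserving map $(y,\ell,C)\mapsto(\beta^ry,(\ell_{sr})_s,Cr^{-1})$.

Suppose that $D_e=0$ almost surely, and let $\eta'>0$. Then $\xi_e$ is $\mathcal P_e$-measurable modulo null sets. By martingale convergence there is a finite $U\subset\Gamma$ with
\[
\E\,H\bigl(\xi_e\mid Q^{U\smallsetminus S},\,\xi^{\{s\in U\mid\ell_s<\ell_e\}}\bigr)<\eta',
\]
where the average is over $(\ell,C)$. The chain rule, applied in the order of the labels, reads
\[
H(\xi^F\mid Q^{F\smallsetminus S})=\sum_{r\in F}H\bigl(\xi_r\mid Q^{F\smallsetminus S},\,\xi^{\{s\in F\mid\ell_s<\ell_r\}}\bigr).
\]
Each term with $Ur\subset F$ has mean less than $\eta'$. For $F=F_n$ there are $o(|F_n|)$ other terms, each at most $\log2$. As $\eta'$ is arbitrary, this contradicts \eqref{eq:survive}. Thus $\Prob(D_e\ne0)>0$.

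Now $D_e\ge0$ where $\phi(y)>\kappa$, and $D_e\le0$ elsewhere. Since $\E D_e=0$ and $\mu(\phi=\kappa)=0$,
\[
\E[D_e\phi(y)]=\E\bigl[\,|D_e|\,|\phi(y)-\kappa|\,\bigr]>0.
\]
Consequently $\E[D_r\pi(\beta^ry)]=\E[D_e\pi(y)]\ne0$ for all $r$.

\step{Step 4. Choice of the signs.}
Given $(y,\ell,C)$, choose the signs $\omega_s$ independently, with means $D_s$. Then (ii) follows from Step 3.

Let $A\subset\Gamma$ be finite and nonempty. For $r\in A$, let $\Omega_r\in\sigma(\zeta)$ be the event that $\ell_s<\ell_r$ for all $s\in A\smallsetminus\{r\}$. The variable $1_{\Omega_r}\prod_{s\in A\smallsetminus\{r\}}D_s$ is $\mathcal P_r$-measurable, and $\E[D_r\mid\mathcal P_r]=0$. The events $\Omega_r$ partition the space modulo null sets. Therefore
\[
\E\Bigl[\,\prod_{s\in A}\omega_s\Bigm|\zeta\Bigr]=\E\Bigl[\,\prod_{s\in A}D_s\Bigm|\zeta\Bigr]=0,
\]
which proves (i).
\end{proof}

\section{Riesz products and Bohr chaoticity of $(X,\alpha)$}\label{s:riesz}

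Assume that $\Gamma$ has no non-trivial finite normal subgroup. Let $\pi$ be given by Proposition \ref{p:rep}, let $k$ be its dimension, and put
\[
g=\tfrac1k\Re\tr\pi .
\]
Then $|g|\le1$. We show that a Haar-random point can be perturbed, with large changes only at a small proportion of the times, so that $g$ follows any prescribed pattern of signs on average.

\begin{prop}\label{p:riesz}
Let $\eps>0$ and $0<\gamma<1$. There is a $\delta>0$ such that, for every $b\in\{\pm1\}^\Gamma$, there are random points $a,z\in X$ and a random set $S\subset\Gamma$ with these properties:
\begin{itemize}
\item[(a)] $a$ has law $\lambda$;
\item[(b)] almost surely, $\varrho(\alpha^sa,\alpha^sz)\le\eps$ for all $s\notin S$, and $|S\cap F_n|\le2\gamma|F_n|$ for all large $n$;
\item[(c)] $b_r\,\E\,g(\alpha^rz)\ge\delta^2$ for every $r\in\Gamma$.
\end{itemize}
\end{prop}

\begin{proof}
Apply Proposition \ref{p:signs} to a map $Q$ whose level sets have diameter at most $\eps$. Let $\nu_{\zeta,\omega}$ be the conditional law of $y$ given $(\zeta,\omega)$. Put $\delta=\tr(M^*M)/(4k^3)$, so that $0<\delta\le\frac14$.

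\step{Step 1. Choice of the points.}
On a new probability space, take $\zeta$ with its given law and, independently, $a$ with law $\lambda$. Given $(\zeta,a)$, choose independent pairs of signs $(\omega_s,\omega'_s)$, $s\in\Gamma$, with probabilities
\[
\tfrac14\bigl(1+\delta\,b_s\,g(\alpha^sa)\,\omega_s\omega'_s\bigr).
\]
Thus $(\omega_s\omega'_s)_s$ is distributed according to a Riesz product on $\{\pm1\}^\Gamma$ whose coefficients depend on $a$. Given all these variables, choose $y$ and $y'$ independently with laws $\nu_{\zeta,\omega}$ and $\nu_{\zeta,\omega'}$, and set
\[
z=a\,y^{-1}y'.
\]
Given $(\zeta,a)$, each of $\omega$ and $\omega'$ is uniform. So both $(\zeta,\omega,y)$ and $(\zeta,\omega',y')$ have the law constructed in Proposition \ref{p:signs}. In particular, $Q(\beta^sy)=Q(\beta^sy')$ for $s\notin S$. By \eqref{eq:affine}, $\varrho(\alpha^sa,\alpha^sz)=\varrho(\beta^sy,\beta^sy')$. This proves (a) and (b).

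\step{Step 2. Walsh expansion.}
Fix $r\in\Gamma$. For finite $A\subset\Gamma$ write $\omega_A=\prod_{s\in A}\omega_s$, and expand in $L^2$:
\[
\int\pi(\beta^ry)\,d\nu_{\zeta,\omega}(y)=\sum_AM_A(\zeta)\,\omega_A .
\]
The matrices $\Theta_A=\E[M_A^*M_A]$ are positive semidefinite. Parseval's identity, together with Jensen's inequality and $\E M_{\{r\}}=M$, gives
\begin{equation}\label{eq:parseval}
\sum_A\tr\Theta_A\le k,\qquad\tr\Theta_{\{r\}}\ge\tr(M^*M)=4k^3\delta .
\end{equation}
By \eqref{eq:affine}, $\pi(\alpha^rz)=\pi(\alpha^ra)\,\pi(\beta^ry)^*\,\pi(\beta^ry')$. Furthermore, $\E[\omega_A\omega'_{A'}\mid\zeta,a]$ vanishes for $A\ne A'$, and equals $\delta^{|A|}\prod_{s\in A}b_sg(\alpha^sa)$ for $A=A'$. The Cauchy--Schwarz inequality allows us to multiply the two expansions term by term. Since $a$ and $\zeta$ are independent, we obtain
\begin{equation}\label{eq:expansion}
\E\,\pi(\alpha^rz)=\sum_A\delta^{|A|}G_A\Theta_A,\qquad
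G_A=\int_X\pi(\alpha^ra)\prod_{s\in A}b_sg(\alpha^sa)\,d\lambda(a).
\end{equation}

\step{Step 3. Orthogonality.}
The representation $\pi$ is non-trivial, so $G_\varnothing=0$. The entries of $\pi\circ\alpha^r$ are linear combinations of coefficients of $\pi^r$, and $g\circ\alpha^s$ is a linear combination of coefficients of $\pi^s$ and $\bar\pi^s$. If $s\ne r$, then $\pi^r$ is equivalent to neither of these, because $K(\pi)=\{e\}$. Schur's orthogonality relations give $G_{\{s\}}=0$.

For $s=r$, the same relations and the invariance of $\lambda$ give
\[
G_{\{r\}}=b_r\int_X\pi\,g\,d\lambda=b_r\theta I,
\]
where $\theta=1/k^2$ if $\pi\cong\bar\pi$ and $\theta=1/(2k^2)$ otherwise.

Finally, every $G_A$ has operator norm at most $1$, so $|\tr(G_A\Theta_A)|\le\tr\Theta_A$. From \eqref{eq:parseval} and \eqref{eq:expansion} we conclude that
\[
b_r\,\E\,g(\alpha^rz)\ge\frac{\delta\theta}{k}\tr\Theta_{\{r\}}-\frac{\delta^2}{k}\sum_{|A|\ge2}\tr\Theta_A\ge2\delta^2-\delta^2 .\qedhere
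\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication (4)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(1) is Proposition \ref{p:zero}. For a weight $w$, write $A_n(x)=|F_n|^{-1}\sum_{s\in F_n}w_sg(\alpha^sx)$.

\step{Proof that \textup{(3)} implies \textup{(2)}.}
Let $w$ be a non-trivial weight. By (3) and the Hahn--Banach theorem, there is a finite complex measure $\nu$ on $X$ with $w_s\int g\circ\alpha^s\,d\nu=|w_s|$ for all $s$. Then $\int A_n\,d\nu$ does not tend to $0$. By dominated convergence, $Y(w,g)\ne\varnothing$.

\step{Proof that \textup{(1)} implies \textup{(3)}.}
Take $g$ as at the start of this section, and let $\delta$ be given by Proposition \ref{p:riesz} for $\eps=\gamma=\frac12$. Let $w$ be finitely supported. Multiplying it by $i$ if necessary, we may assume that $\sum|\Re w_s|\ge\frac12\sum|w_s|$. Choose $b$ with $b_s\Re w_s=|\Re w_s|$. By (c),
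\[
\Bigl\|\sum_sw_s\,g\circ\alpha^s\Bigr\|_\infty\ge\E\sum_s(\Re w_s)\,g(\alpha^sz)\ge\frac{\delta^2}2\sum_s|w_s|.
\]

\step{Proof that \textup{(1)} implies \textup{(4)}.}
We keep the same $g$. Let $w$ be a non-trivial weight and put $Y=Y(w,g)$. Multiplying $w$ by $i$ if necessary, we may assume that $\Re w$ is non-trivial. Choose $b$ as before.

Fix $\eps>0$ and a partition of $X$ into $J$ Borel sets of diameter at most $\eps$. For $0<\gamma<\frac14$, take $a,z,S$ from Proposition \ref{p:riesz}. By (c), $\limsup_n\E\Re A_n(z)>0$. Dominated convergence gives $\Prob(z\in Y)>0$, and in particular $Y\ne\varnothing$. Put
\[
h_\eps=\liminf_{n\to\infty}\frac{\log\sep(F_n,8\eps)}{|F_n|},\qquad
\psi=-2\gamma\log(2\gamma)-(1-2\gamma)\log(1-2\gamma)+2\gamma\log J .
\]
We claim that $h^B(Y,\eps)\ge h_\eps-\psi$. Letting $\gamma\to0$ and then $\eps\to0$ will complete the proof.

Suppose instead that $h^B(Y,\eps)<u<h_\eps-\psi$. Choose $N$ so large that $\sep(F_n,8\eps)\ge e^{(u+\psi)|F_n|}$ for $n\ge N$, and that the event
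\[
\Omega=\bigl\{z\in Y\text{ and }|S\cap F_n|\le2\gamma|F_n|\text{ for all }n\ge N\bigr\}
\]
has positive probability. Cover $Y$ by balls $B_{n_i}(x_i,\eps)$ with $n_i\ge N$ and $\sum_ie^{-u|F_{n_i}|}<\Prob(\Omega)$. Let $B_i'$ be the set of all $x$ such that $\varrho(\alpha^sx,\alpha^sx_i)\le2\eps$ for all but at most $2\gamma|F_{n_i}|$ elements $s\in F_{n_i}$. By (b), we have $a\in\bigcup_iB_i'$ almost surely on $\Omega$.

Write $F=F_{n_i}$. Classify the points $x\in B'_i$ by their set of exceptional times $s$, and by the cells of the partition containing $\alpha^sx$ at these times. This divides $B_i'$ into at most
\[
\sum_{j\le2\gamma|F|}\binom{|F|}{j}J^j\le e^{\psi|F|}
\]
sets of $\varrho_F$-diameter at most $4\eps$. All closed $\varrho_F$-balls of radius $4\eps$ have the same Haar measure, and there are $\sep(F,8\eps)$ disjoint ones. Hence $\lambda(B_i')\le e^{\psi|F|}/\sep(F,8\eps)\le e^{-u|F|}$. By (a),
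\[
\Prob(\Omega)\le\sum_i\lambda(B'_i)\le\sum_ie^{-u|F_{n_i}|}<\Prob(\Omega),
\]
a contradiction.
\end{proof}

\section{Concluding remarks: the Gap Theorem for toral polynomials}\label{s:gap}

It remains to show that property (G) is not available in the toral case. We identify Laurent polynomials with finitely supported functions on $\Z^d$, so that multiplication is convolution, and we write $f^*_{\mathbf n}=f_{-\mathbf n}$. If $f$ is irreducible and toral, then $X_f$ has no nonzero summable homoclinic point (\cite{LSV}; see \cite[Theorem 7.2]{FSV}). Explicitly,
\begin{equation}\label{eq:toral}
\text{if }x\in\ell^1(\Z^d,\R)\text{ and }f^*\cdot x\text{ is integer-valued, then }x\in R_d .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Put $B=\{\mathbf n\mid\|\mathbf n\|_\infty\le m\}$ and $D=B-\supp f$. Let $\Lambda\subset c_0(\Z^d,\R)$ be the group of all $f\cdot u$, where $u$ is real, finitely supported, and integer-valued on $D$. We claim that the indicator $1_{\mathbf 0}$ of the origin lies in the closure of $\Lambda$.

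Let $V\subset\overline\Lambda$ be the closed linear span of the elements $f\cdot\mathbf z^{\mathbf n}$ with $\mathbf n\notin D$. The image of $\Lambda$ in $c_0/V$ is finitely generated. Together with the image of $1_{\mathbf 0}$, it spans a finite-dimensional space. Suppose that the claim fails. By duality for closed subgroups of a finite-dimensional real vector space, some linear functional on this space is integer-valued on the image of $\Lambda$, but not at the image of $1_{\mathbf 0}$. By the Hahn--Banach theorem it is induced by some $x\in\ell^1(\Z^d,\R)$ which annihilates $V$. Then $(f^*\cdot x)_{\mathbf n}=\langle x,f\cdot\mathbf z^{\mathbf n}\rangle$ is an integer for $\mathbf n\in D$ and is zero otherwise, whereas $x_{\mathbf 0}\notin\Z$. This contradicts \eqref{eq:toral} and proves the claim.

Choose $u$ as above with $\|f\cdot u-1_{\mathbf 0}\|_\infty<\frac12$. On $B$ the function $f\cdot u$ is integer-valued, so it equals $1_{\mathbf 0}$ there. Let $u'\in R_d$ be obtained by rounding each coefficient of $u$ to a nearest integer, and put $v=f\cdot u'$. Since $u'=u$ on $D$, we have $v=1_{\mathbf 0}$ on $B$. Outside $B$, the integers $|v_{\mathbf n}|$ are less than $\frac12+\frac12\|f\|_1$, hence at most $\frac12\|f\|_1$. As $\|f\|_1\ge2$, this bound also holds on $B$.

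Finally, $f$ divides $v=1+(v-1)$ but does not divide $1$, and the supports of the two summands are more than $m$ apart. So (G) fails for $H=\lfloor\frac12\|f\|_1\rfloor$. The atoral case of the last assertion is \cite[Theorem 7.3]{FSV}.
\end{proof}

Both questions about $f=3-z_1-z_1^{-1}-z_2-z_2^{-1}$ at the end of \cite{FSV} are thereby answered. Property (G) fails for this polynomial already with $H=3$, and nevertheless $(X_f,\alpha_f)$ is Bohr chaotic by Corollary \ref{cor:Zd}.

\end{document}
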